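\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{tikz-cd}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=2.5cm]{geometry}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\MU}{\mathrm{MU}}
\newcommand{\MO}{\mathrm{MO}}
\newcommand{\KU}{\mathrm{KU}}
\newcommand{\BP}{\mathrm{BP}}
\newcommand{\bu}{\mathrm{bu}}
\newcommand{\gl}{\mathrm{gl}}
\newcommand{\tmf}{\mathrm{tmf}}
\newcommand{\Tmf}{\mathrm{Tmf}}
\newcommand{\MSpin}{\mathrm{MSpin}}
\newcommand{\MString}{\mathrm{MString}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
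\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\title[Real elliptic genera]{Real elliptic genera and orientations of topological modular forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We realize the Hirzebruch elliptic genus of each level $n \geq 2$ by a map of $C_2$-$E_\infty$-ring spectra $\mathrm{MU}_{\mathbb{R}} \to \mathrm{tmf}_1(n)$, answering a question of Senger. More generally, every $E_\infty$ complex orientation of a strongly even $C_2$-$E_\infty$-ring spectrum of height at most two has a Real refinement. In the Landweber exact case, Ando's criterion is therefore the only obstruction to making a Real orientation $C_2$-$E_\infty$. We also classify the refinements, using restriction and transfer. The uniqueness that holds nonequivariantly fails: the level $n$ genus has uncountably many Real refinements when $n$ is odd.
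\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This paper shows that the elliptic genera of Hirzebruch commute with complex conjugation as maps of commutative ring spectra. Let $\tmf_1(n)$ be Meier's spectrum of connective topological modular forms of level $n$, with $C_2$ acting by negation of the level structure \cite{Meier}.

\begin{theorem}[Propositions \ref{prop.genus} and \ref{prop.string}]\label{thm.tmf}
For each $n \geq 2$, the level $n$ elliptic genus is realized by a map of $C_2$-$E_\infty$-ring spectra $\MU_{\RR} \to \tmf_1(n)$. This map factors through a $C_2$-$E_\infty$-ring spectrum $\MString^h_{\RR}$ with the following properties.
\begin{enumerate}
\item Its underlying ring is the string${}^h$ bordism spectrum $\MString \wedge \MU$.
\item There is an $E_\infty$-map $\MString \to (\MString^h_{\RR})^{C_2}$ whose composite to $\tmf_1(n)^{C_2}$ lifts the string orientation of Ando, Hopkins, and Rezk.
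\end{enumerate}
\end{theorem}

Senger constructed the underlying $E_\infty$-map as an application of a general theorem on ring spectra of height at most two. He asked whether both results have $C_2$-equivariant versions \cite[Question 1.10]{Senger}. Theorem \ref{thm.tmf} answers one half of the question, and the next theorem and its corollary answer the other.

A \textit{Real refinement} of an $E_\infty$-map $f \colon \MU \to E^e$ is a homotopy class of $C_2$-$E_\infty$-maps $\MU_{\RR} \to E$ whose underlying $E_\infty$-map is homotopic to $f$. Our notion of height (Definition \ref{def.height}) covers the Landweber exact rings considered by Senger, as well as connective rings such as $\tmf_1(n)$.

\begin{theorem}\label{thm.lift}
Let $E$ be a strongly even $C_2$-$E_\infty$-ring spectrum of height at most two. Then every $E_\infty$-map $f \colon \MU \to E^e$ has a Real refinement. The Real refinements of $f$ form a torsor for the group $[\Sigma \bu, \gl_1 E^e]/2$.
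\end{theorem}

\begin{corollary}\label{cor.ando}
Suppose in addition that $E^e$ is Landweber exact and that $\pi^e_*E/(p,v_1,v_2) = 0$ for every prime $p$. Then a Real orientation of $E$ comes from a $C_2$-$E_\infty$-map $\MU_{\RR} \to E$ if and only if its underlying complex orientation satisfies Ando's criterion.
\end{corollary}

Theorem \ref{thm.tmf} is an analogue of the work of Halladay and Kamel at height one \cite{HK}. They obtain $C_2$-$E_\infty$-maps $\MU_{\RR} \to \MSpin^c_{\RR} \to \KU_{\RR}$ by following complex conjugation through a nonequivariant construction with Clifford algebras. They then constrain the fixed points with the Mackey functor identity $\res \tr (y) = y + \overline{y}$. No such geometric construction is available at height two, and our proof uses obstruction theory. The $E_\infty$-orientations of $E^e$ are governed by the spectrum of maps from $\bu$ to the units of $E^e$, and Real K-theory makes this a $C_2$-spectrum $\F$. We prove that
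$$
\pi^{C_2}_{\sigma - 1}\F = \pi^{C_2}_{2\sigma - 1}\F = \pi^{C_2}_{2\sigma}\F = 0,
$$
where $\sigma$ is the sign representation. Vanishing of the first group gives the existence of refinements. Vanishing of the other two turns the Mackey functor identity into their classification.

Since Senger's $E_\infty$-map is unique, it would be reasonable to guess that its Real refinement is unique as well. This fails as soon as height two occurs at the prime $2$.

\begin{theorem}\label{thm.count}
Let $E$ and $f$ be as in Theorem \ref{thm.lift}, and let $K(2)$ denote Morava K-theory at the prime $2$.
\begin{enumerate}
\item If $L_{K(2)}E^e = 0$, then $f$ has exactly one Real refinement.
\item If $L_{K(2)}E^e \neq 0$ and $\pi^e_*E$ is countable, then $f$ has uncountably many Real refinements.
\end{enumerate}
\end{theorem}

In particular, the map $\MU_{\RR} \to \KU_{\RR}$ of \cite{HK} is determined by its underlying $E_\infty$-map. Figure \ref{figure.count} sets this beside the elliptic case.

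\begin{figure}[h]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|}
\hline
type of map & $\KU_{\RR}$ & $\tmf_1(n)$, $n$ even & $\tmf_1(n)$, $n$ odd \\ \hline
homotopy $C_2$-ring & one & one & one \\ \hline
underlying $E_\infty$ & one & one & one \\ \hline
$C_2$-$E_\infty$ & one & one & uncountably many \\ \hline
\end{tabular}
\caption{The number of homotopy classes of maps realizing the Todd genus and the level $n$ genus}\label{figure.count}
\end{figure}

\begin{remark}
Meier realized the level $n$ genus as a map of homotopy $C_2$-ring spectra \cite[Theorem 3.5]{Meier}. Quinn and Zhu improved this to an $E_\rho$-map, where $\rho$ is the regular representation. They prove that for any strongly even $C_2$-$E_\infty$-ring $E$, each $E_2$-map $\MU \to E^e$ lifts uniquely to an $E_\rho$-map \cite{QZ}; see \cite{QZ2} for further results of this kind. Neither half of their theorem extends to $E_\infty$-maps in that generality. Uniqueness fails by Theorem \ref{thm.count}, and existence fails by Proposition \ref{prop.counter}. We do not decide whether existence holds for all Landweber exact rings of height three or more.
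\end{remark}

\begin{remark}
String${}^h$ bordism was introduced by Devalapurkar \cite{Dev}. The idea of using it for a height two analogue of \cite{HK} is due to Debray and Yu \cite[Section 4.1]{DY}, and the second part of Theorem \ref{thm.tmf} is a $C_2$-$E_\infty$ form of their result.
\end{remark}

The nonequivariant orientations to which we apply Theorem \ref{thm.lift} come from the following theorem. Ando's criterion is a compatibility between a complex orientation and power operations, and it holds for every $E_\infty$-orientation \cite[Section 1.1]{Senger}.

\begin{theorem}[Senger \cite{Senger}, Theorems 1.4 and 1.7]\label{thm.senger}
Let $R$ be a Landweber exact $E_\infty$-ring spectrum with homotopy in even degrees, such that $\pi_*R/(p,v_1,v_2) = 0$ for all $p$. A complex orientation of $R$ satisfying Ando's criterion lifts to an $E_\infty$-map $\MU \to R$, uniquely up to homotopy. For $n \geq 2$, the level $n$ genus lifts to an $E_\infty$-map $\MU \to \tmf_1(n)$, uniquely up to homotopy.
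\end{theorem}

\subsection{Overview of the paper} Section \ref{sec.prelim} collects facts about strongly even spectra and equivariant commutative rings. In Section \ref{sec.height}, we define the height condition, show that the chromatic localizations of a ring satisfying it are strongly even, and reduce genuine mapping spaces to homotopy fixed points. Section \ref{sec.units} proves the vanishing theorem for $\F$. The chromatic decomposition of the units used there comes from Ando--Hopkins--Rezk \cite{AHR} and Senger \cite[Section 3]{Senger}. In Section \ref{sec.refine}, we deduce Theorems \ref{thm.lift} and \ref{thm.count}, and we exhibit an orientation with no Real refinement. Section \ref{sec.tmf} treats $\tmf_1(n)$.

\section{Preliminaries}\label{sec.prelim}

By a $C_2$-spectrum we mean a genuine one, and $\map(X,Y)$ denotes the function $C_2$-spectrum. We write $X^e$ for the underlying spectrum with its action, and $X^h = \map(EC_{2+},X)$ for the cofree completion. We identify spectra with $C_2$-action with cofree $C_2$-spectra. In particular, applying a functor of spectra to a spectrum with $C_2$-action produces a cofree $C_2$-spectrum. If $Y$ is cofree, $A^e$ is $m$-connective, and $\pi^e_iY = 0$ for $i \geq m$, then every equivariant map $A \to Y$ is null. Square brackets denote homotopy classes of maps of underlying spectra.

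\subsection{Strongly even spectra}

Let $\rho = 1 + \sigma$. For a virtual representation $V$ of dimension $|V|$, the cofiber sequence $C_{2+} \to S^0 \to S^\sigma$ gives a long exact sequence
\begin{equation}\label{eq.les}
\pi^e_{|V|+1}X \xrightarrow{\tr} \pi^{C_2}_{V+\sigma}X \longrightarrow \pi^{C_2}_V X \xrightarrow{\res} \pi^e_{|V|}X \xrightarrow{\tr} \pi^{C_2}_{V+\sigma-1}X \longrightarrow \pi^{C_2}_{V-1}X.
\end{equation}
In the Mackey functor $\underline{\pi}_VX$, we have
\begin{equation}\label{eq.mackey}
\overline{\res(x)} = \res(x) \quad \text{and} \quad \res\tr(y) = y + \overline{y},
\end{equation}
where the bar denotes conjugation by the actions on $S^V$ and $X$. A spectrum is \textit{even} if its odd homotopy groups vanish.

\begin{definition}[\cite{HM}]
A $C_2$-spectrum $X$ is \textit{strongly even} if $X^e$ is even and, for all $k \in \ZZ$, the group $\pi^{C_2}_{k\rho-1}X$ vanishes and $\res \colon \pi^{C_2}_{k\rho}X \to \pi^e_{2k}X$ is bijective.
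\end{definition}

By \eqref{eq.mackey}, the group $C_2$ then acts on $\pi^e_{2k}X$ by $(-1)^k$. Conversely, a cofree spectrum on which $2$ is invertible is strongly even if it is even and has this action. We will use the following well-known reformulation as a gap (see \cite{Greenlees}).

\begin{lemma}\label{lem.gap}
Suppose $X^e$ is even. Then $X$ is strongly even if and only if $\pi^{C_2}_{k\rho-1}X$ and $\pi^{C_2}_{k\rho-2}X$ vanish for all $k$. In this case $\pi^{C_2}_{k\rho-3}X$ also vanishes for all $k$.
\end{lemma}
\begin{proof}
Take $V = k\rho$ in \eqref{eq.les} for the first assertion, noting that $V + \sigma = (k+1)\rho - 1$. Take $V = k\rho - 2$ for the second.
\end{proof}

Thus strongly even spectra are closed under extensions, products, filtered colimits, and suspension by multiples of $\rho$.

\begin{lemma}\label{lem.closure}
\leavevmode
\begin{enumerate}
\item If $Y$ is the fiber of a map of strongly even spectra, then $\res \colon \pi^{C_2}_{k\rho-1}Y \to \pi^e_{2k-1}Y$ is bijective for all $k$.
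\item Let $Y$ be the fiber or cofiber of a map of strongly even spectra, or the limit of a tower of strongly even spectra. If $Y^e$ is even, then $Y$ is strongly even.
\item If $X$ is strongly even, then so are $\map(\Sigma^\infty \CP^\infty, X)$ and $\map(\Sigma^\infty_+ \CP^\infty, X)$, where $C_2$ acts on $\CP^\infty$ by complex conjugation.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $X \to X'$ be a map of strongly even spectra. The two groups in (1) are the cokernels of this map on $\pi^{C_2}_{k\rho}$ and on $\pi^e_{2k}$, so they agree.

For the fiber $Y$, the group $\pi^{C_2}_{k\rho-2}Y$ lies between $\pi^{C_2}_{k\rho-1}X'$ and $\pi^{C_2}_{k\rho-2}X$, so it vanishes. With (1) and Lemma \ref{lem.gap}, this proves (2) for fibers. The limit of a tower is the fiber of a map between products. For the cofiber $Y$ and $i = 1,2$, the group $\pi^{C_2}_{k\rho-i}Y$ lies between $\pi^{C_2}_{k\rho-i}X'$ and $\pi^{C_2}_{k\rho-i-1}X$, which vanish by Lemma \ref{lem.gap}.

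For (3), we have $\CP^m/\CP^{m-1} = S^{m\rho}$. Hence the spectra $\map(\Sigma^\infty\CP^m,X)$ are strongly even, and they form a tower that is surjective on underlying homotopy groups. Now apply (2). A disjoint base point adds a summand $X$.
\end{proof}

\subsection{Commutative $C_2$-ring spectra}

A $C_2$-$E_\infty$-ring spectrum is one with norms, modeled by a commutative orthogonal $C_2$-ring spectrum. The cofree spectrum on an $E_\infty$-ring with $C_2$-action is naturally a $C_2$-$E_\infty$-ring, and so is its genuine connective cover \cite[Section 2]{HM}.

\begin{lemma}\label{lem.borel}
Let $R$ and $E$ be $C_2$-$E_\infty$-ring spectra. Suppose that $R$ is connective and that $E \to E^h$ is an equivalence on connective covers. Then
$$
\Map_{C_2\text{-}E_\infty}(R,E) \to \Map_{E_\infty}(R^e,E^e)^{hC_2}
$$
is an equivalence.
\end{lemma}
\begin{proof}
Let $\mathbb{P}$ be the free $C_2$-$E_\infty$-ring functor. It preserves connective objects, and $(\mathbb{P}X)^e$ is the free $E_\infty$-ring on $X^e$. If $R = \mathbb{P}X$ with $X$ connective, the displayed map is the map $\Map_{C_2}(X,E) \to \Map_{C_2}(X,E^h)$, which is an equivalence. In general, $R$ is the geometric realization of its bar resolution $\mathbb{P}^{\bullet+1}R$, and both sides take geometric realizations to totalizations.
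\end{proof}

\section{Real ring spectra of height at most two}\label{sec.height}

Let $E$ be a strongly even $C_2$-$E_\infty$-ring spectrum. Such a ring is Real orientable \cite[Lemma 3.3]{HM}, so we may fix a homotopy ring map $\MU_{\RR} \to E$ \cite{HuKriz}. Given a prime $p$, let $v_i$ be the coefficient of $x^{p^i}$ in the $p$-series, and let $\bar{v}_i \in \pi^{C_2}_{(p^i-1)\rho}E$ be its unique lift. Write $L$ for Bousfield localization at $K(1) \vee K(2)$. Recall that $LY \simeq (L_2Y)^\wedge_p$, and that $LY$ is the pullback of
\begin{equation}\label{eq.fracture}
L_{K(1)}Y \longrightarrow L_{K(1)}L_{K(2)}Y \longleftarrow L_{K(2)}Y.
\end{equation}
Spectra with homotopy bounded above are $L$-acyclic.

\begin{definition}\label{def.height}
We say that $E$ has \textit{height at most two} if the following hold at every prime $p$.
\begin{enumerate}
\item Multiplication by $p$ is injective on $\pi^e_*E$, and multiplication by $v_1$ is injective on $\pi^e_*E/p$.
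\item The map $(E^e)^\wedge_p \to LE^e$ is bijective on $\pi_i$ for $i \geq 2$.
\end{enumerate}
\end{definition}

\begin{example}\label{ex.landweber}
Suppose $E^e$ is Landweber exact and $\pi^e_*E/(p,v_1,v_2) = 0$ for all $p$. Then (1) holds by definition, and (2) holds because $E^e_{(p)}$ is $L_2$-local. This applies to $\KU_{\RR}$.
\end{example}

For the rest of this section and the next, $E$ has height at most two. Fix a prime $p$.

\begin{definition}
Define the $E$-modules
$$
X_1 = E[\bar{v}_1^{-1}]^\wedge_p, \qquad X_2 = E[\bar{v}_2^{-1}]^\wedge_{(p,\bar{v}_1)}, \qquad X_{12} = X_2[\bar{v}_1^{-1}]^\wedge_p.
$$
\end{definition}

By the usual formula for the $K(i)$-localization of a complex oriented ring \cite{Hovey}, the underlying spectra are $L_{K(1)}E^e$, $L_{K(2)}E^e$, and $L_{K(1)}L_{K(2)}E^e$. The localization maps are equivariant, so the actions on these spectra are the functorial ones.

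\begin{proposition}\label{prop.local}
The spectra $E^\wedge_p$, $X_1$, $X_2$, and $X_{12}$ are strongly even, with torsion-free underlying homotopy groups. The last three are cofree. Multiplication by $v_1$ is injective on $\pi^e_*(X_2/p)$.
\end{proposition}
\begin{proof}
Inverting $\bar{v}_i$ preserves strong evenness. By Definition \ref{def.height}(1), the quotients $E/p^j$, $E[\bar{v}_1^{-1}]/p^j$, and $E[\bar{v}_2^{-1}]/(p^j,\bar{v}_1^m)$ are even, and the transition maps between them are surjective on underlying homotopy. Lemma \ref{lem.closure}(2) shows that these quotients and their limits $E^\wedge_p$, $X_1$, and $X_2$ are strongly even. The reductions of the three limits modulo $p$ are even as well; for $X_2$ this follows from
$$
X_2/p \simeq \lim_m E[\bar{v}_2^{-1}]/(p,\bar{v}_1^m).
$$
So there is no torsion. Since $X_2/(p,\bar{v}_1)$ is also even, $v_1$ acts injectively on $\pi^e_*(X_2/p)$. The argument for $X_1$ now applies to $X_{12}$.

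On geometric fixed points, the Real orientation gives a ring map $\MO \to \Phi^{C_2}E$. The homomorphism $\pi^{C_2}_{*\rho}\MU_{\RR} \to \pi_*\MO$ classifies the formal group law of $\MO$, whose $2$-series is zero \cite{HuKriz,HHR}. Hence $2$ and the $2$-primary classes $\bar{v}_1$, $\bar{v}_2$ vanish in $\pi_*\Phi^{C_2}E$. Let $X$ be $X_1$, $X_2$, or $X_{12}$. Whatever $p$ is, one of these three classes acts invertibly on the $E$-modules $X$ and $X^h$. Both therefore have trivial geometric fixed points, and $X \to X^h$ is an equivalence.
\end{proof}

\begin{proposition}\label{prop.cover}
The map $E \to E^h$ is an equivalence on connective covers.
\end{proposition}
\begin{proof}
Let $W$ be the fiber. Since $W^e = 0$, we have $\pi^{C_2}_{k\rho-1}W \cong \pi^{C_2}_{k-1}W$, and it suffices to show that this group vanishes for $k \geq 0$. Moreover, $W^{C_2} \simeq \Phi^{C_2}W$ is a module over $\Phi^{C_2}E$, so its homotopy groups are killed by $2$. Thus $W$ is $2$-complete, and it is the fiber of $\widehat{E} \to \widehat{E}^h$, where $\widehat{E} = E^\wedge_2$.

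Take $p = 2$. By Definition \ref{def.height}(2) and the evenness of $\widehat{E}^e$, the fiber of $\widehat{E}^h \to LE^e$ has no underlying homotopy in positive degrees. So for $k \geq 1$, the first map in
$$
\pi^{C_2}_{k\rho-1}\widehat{E}^h \longrightarrow \pi^{C_2}_{k\rho-1}LE^e \xrightarrow{\res} \pi_{2k-1}LE^e
$$
is injective. The second is injective by \eqref{eq.fracture}, Proposition \ref{prop.local}, and Lemma \ref{lem.closure}(1). The composite factors through $\pi^e_{2k-1}\widehat{E} = 0$, so $\pi^{C_2}_{k\rho-1}\widehat{E}^h = 0$ for $k \geq 1$.

By \eqref{eq.les}, restriction is then injective on $\pi^{C_2}_{k\rho}\widehat{E}^h$ for $k \geq 0$. It is bijective on $\pi^{C_2}_{k\rho}\widehat{E}$, so $\pi^{C_2}_{k\rho}\widehat{E} \to \pi^{C_2}_{k\rho}\widehat{E}^h$ is surjective. Since $\pi^{C_2}_{k\rho-1}\widehat{E} = 0$, we conclude that $\pi^{C_2}_{k\rho-1}W = 0$ for $k \geq 0$.
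\end{proof}

\begin{remark}\label{rem.norms}
Norms were not used in this section. Hence a strongly even $E_\infty$-algebra in $C_2$-spectra of height at most two, if connective, is the connective cover of its cofree completion. It is therefore canonically a $C_2$-$E_\infty$-ring.
\end{remark}

\section{Maps from Real $\mathrm{K}$-theory to the units}\label{sec.units}

Let $\bu = \tau_{\geq 2}\KU$, with the conjugation action inherited from $\KU_{\RR}$. The Real Bott class is an equivariant map $\beta \colon S^\rho \to \bu$. Its cofiber $C\beta$ has $4$-connective underlying spectrum.

\begin{definition}
Let $G = \tau_{\geq 2}\gl_1E^e$, with its induced action, and let $\F = \map(\bu,G)$. Both are cofree $C_2$-spectra.
\end{definition}

Subtracting the unit gives an equivariant equivalence of pointed spaces
\begin{equation}\label{eq.shift}
\Omega^\infty G \simeq \Omega^\infty \tau_{\geq 2}E^e.
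\end{equation}
We first treat $K(1)$-local targets. The nonequivariant part of the next lemma is a variant of \cite[Lemma 3.4]{Senger}.

\begin{lemma}\label{lem.K1}
Let $X$ be $X_1$ or $X_{12}$. Then $\map(C\beta,X)$ is strongly even, with torsion-free underlying homotopy groups. The map $\beta^* \colon [\Sigma^{2k}\bu,X] \to \pi^e_{2k+2}X$ is surjective for all $k$.
\end{lemma}
\begin{proof}
Let $R = X^e$. This is a $p$-complete, even $E_\infty$-ring with torsion-free homotopy, and $v_1$ is a unit in $R_*/p$. Since $\KU$ is Landweber exact, $R_*\KU$ is even and flat over $R_*$. The ring $R_*\KU/p$ classifies isomorphisms from the formal group law of $R_*/p$ to the multiplicative one. Both laws have height exactly one, so by Lazard's theorem this ring is the union of a sequence of faithfully flat finite \'etale extensions starting at $R_*/p$ \cite[Lecture 14]{Lurie}. Each extension in the sequence has projective cokernel.

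The unit $R_* \to R_*\KU$ is injective, since it is so rationally. Let $P$ be its cokernel. By the previous paragraph, $P$ is even and has no $p$-torsion, and $P/p$ is projective over $R_*/p$. Therefore
$$
\Ext^s_{R_*}(P,R_*/p) \cong \Ext^s_{R_*/p}(P/p,R_*/p) = 0 \quad \text{for } s > 0.
$$
The universal coefficient spectral sequence shows that $\map(\KU/S^0,R)/p$ is even. A $p$-complete spectrum with even reduction modulo $p$ is even and has torsion-free homotopy. As $C\beta \to \Sigma^2(\KU/S^0)$ is a $K(1)$-equivalence, the underlying spectrum of $\map(C\beta,X)$ is even and torsion-free. The fiber sequence
\begin{equation}\label{eq.bott}
\map(C\beta,X) \longrightarrow \map(\bu,X) \xrightarrow{\beta^*} \Sigma^{-\rho}X
\end{equation}
then shows that the middle term is even and that $\beta^*$ is surjective.

Snaith's theorem \cite{Snaith} identifies $\KU$ with $\Sigma^\infty_+\CP^\infty[\beta^{-1}]$. The ring map $\Sigma^\infty_+\CP^\infty \to \KU$ and the Bott class are both equivariant. Since $X$ is cofree and $K(1)$-local, we obtain
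$$
\map(\bu,X) \simeq \map(\KU,X) \simeq \lim_m \Sigma^{m\rho}\map(\Sigma^\infty_+\CP^\infty,X).
$$
By Lemma \ref{lem.closure}(2) and (3), this spectrum is strongly even. One more application of Lemma \ref{lem.closure}(2), to \eqref{eq.bott}, finishes the proof.
\end{proof}

We need two theorems about units. First, if $R$ is an $L_2$-local $E_\infty$-ring, then the fiber of $\gl_1R \to L_2\gl_1R$ has no homotopy above degree $2$ \cite[Theorem 4.11]{AHR}. Second, for $i \geq 1$ the functor $L_{K(i)}$ factors through $\Omega^\infty$, by the theorem of Bousfield and Kuhn \cite{Kuhn}.

\begin{lemma}\label{lem.units}
The fiber $D$ of $G^\wedge_p \to LG$ satisfies $\pi^e_iD = 0$ for $i \geq 4$. There is a pullback square of cofree $C_2$-spectra
\begin{equation}\label{eq.square}
\begin{tikzcd}
LG \arrow[r] \arrow[d] & X_2 \arrow[d] \\
X_1 \arrow[r] & X_{12},
\end{tikzcd}
\end{equation}
in which the right vertical map is $K(1)$-localization.
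\end{lemma}
\begin{proof}
The ring $R = LE^e$ is $L_2$-local. By Definition \ref{def.height}, we have $G^\wedge_p \simeq \tau_{\geq 2}\gl_1R$. Hence the fiber of $G^\wedge_p \to L_2\gl_1R$ has no homotopy above degree $2$. In particular this map is an $L$-equivalence, so its $p$-completion is the map $G^\wedge_p \to LG$. Completion raises the top degree of the fiber by at most one, which proves the first assertion.

Applying the Bousfield--Kuhn functors to \eqref{eq.shift} gives equivariant equivalences $L_{K(i)}G \simeq X_i$ for $i = 1,2$. The square is \eqref{eq.fracture} for $Y = G$.
\end{proof}

The bottom map of \eqref{eq.square} need not be the evident ring map. We will use only that it is equivariant.

\begin{proposition}\label{prop.vanish}
Let $V = k\rho - i$, where $i \in \{2,3\}$ and $|V| \geq 0$. Then $\pi^{C_2}_V\F = 0$. In addition, $\pi^e_0\F$ is torsion-free.
\end{proposition}
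\begin{proof}
Consider the exact sequence
$$
\pi^{C_2}_V\map(C\beta,G) \longrightarrow \pi^{C_2}_V\F \longrightarrow \pi^{C_2}_{V+\rho}G.
$$
The hypothesis implies $k + 1 \geq i$, so $V + \rho$ is an actual representation, of dimension at least two. By \eqref{eq.shift}, Proposition \ref{prop.cover}, and Lemma \ref{lem.gap},
$$
\pi^{C_2}_{V+\rho}G \cong \pi^{C_2}_{V+\rho}E^h \cong \pi^{C_2}_{V+\rho}E = 0.
$$
It remains to show that $\pi^{C_2}_V\map(C\beta,G) = 0$.

Let $\widehat{G} = \prod_p G^\wedge_p$. The arithmetic square gives a fiber sequence
\begin{equation}\label{eq.arith}
\map(C\beta,G) \longrightarrow \map(C\beta,G_{\QQ}) \times \prod_p \map(C\beta,G^\wedge_p) \longrightarrow \map(C\beta,\widehat{G}_{\QQ}).
\end{equation}
Since $G$ is even and torsion-free, the rational spectra $G_{\QQ}$ and $\widehat{G}_{\QQ}$ are even, with $C_2$ acting by $(-1)^j$ in degree $2j$. The same holds for $(C\beta)_{\QQ}$. Thus the two rational mapping spectra in \eqref{eq.arith} are strongly even, and their groups $\pi^{C_2}_V$ and $\pi^{C_2}_{V+1}$ vanish by Lemma \ref{lem.gap}. This reduces us to $\pi^{C_2}_V\map(C\beta,G^\wedge_p)$ for a single prime $p$.

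The underlying spectrum of $\Sigma^VC\beta$ is $4$-connective, so $\pi^{C_2}_V\map(C\beta,D) = 0$ by Lemma \ref{lem.units}. Hence $\pi^{C_2}_V\map(C\beta,G^\wedge_p)$ injects into $\pi^{C_2}_V\map(C\beta,LG)$. Since $\bu$ is $K(2)$-acyclic, we have $\map(C\beta,X_2) \simeq \Sigma^{-\rho-1}X_2$. The square \eqref{eq.square} therefore yields an exact sequence
\begin{equation}\label{eq.MV}
\pi^{C_2}_{V+1}\map(C\beta,X_{12}) \to \pi^{C_2}_V\map(C\beta,LG) \to \pi^{C_2}_V\map(C\beta,X_1) \oplus \pi^{C_2}_{V+\rho+1}X_2.
\end{equation}
The three outer spectra are strongly even by Lemma \ref{lem.K1} and Proposition \ref{prop.local}. Each of the three degrees has the form $m\rho - j$ with $1 \leq j \leq 3$. So the outer groups vanish by Lemma \ref{lem.gap}, and $\pi^{C_2}_V\F = 0$.

For the last assertion, use \eqref{eq.arith} and \eqref{eq.MV} with $\pi^e_0$ in place of $\pi^{C_2}_V$. We have $[C\beta,D] = 0$, and the groups $[\Sigma C\beta,\widehat{G}_{\QQ}]$, $[\Sigma C\beta,X_{12}]$, and $\pi^e_3X_2$ vanish by evenness. It follows that $[C\beta,G]$ embeds in the product of $[C\beta,G_{\QQ}]$ and the groups $[C\beta,X_1]$ for all $p$. This product is torsion-free by Lemma \ref{lem.K1}. Now use the exact sequence $0 = \pi^e_3G \to [C\beta,G] \to \pi^e_0\F \to \pi^e_2G$.
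\end{proof}

\section{Real refinements of complex orientations}\label{sec.refine}

Conjugation does not change the real vector bundle underlying a complex one. Accordingly, the $J$-homomorphism $j \colon \bu \to \Sigma\gl_1S$ is equivariant for the trivial action on its target. Its Thom spectrum is $\MU$ with the conjugation action, which is the $E_\infty$-ring with action underlying $\MU_{\RR}$ (see \cite{QZ} for equivariant Thom spectra). For an $E_\infty$-ring $R$, the space $\Map_{E_\infty}(\MU,R)$ is the space of nullhomotopies of the composite
$$
j_R \colon \bu \longrightarrow \Sigma\gl_1S \longrightarrow \Sigma\gl_1R,
$$
naturally in $(\bu,j)$ and in $R$ \cite{ABGHR,ACB}. By naturality, this description is equivariant when $C_2$ acts on $R$.

\subsection{Proof of Theorem \ref{thm.lift}}

Since $\pi^e_1E = 0$ and $\bu$ is $2$-connective, the map $\Omega^\infty\Sigma\F \to \Map(\bu,\Sigma\gl_1E^e)$ is an equivalence of spaces with $C_2$-action. So $j_{E^e}$ is a homotopy fixed point of $\Omega^\infty\Sigma\F$, and $\Map_{E_\infty}(\MU,E^e)$ is the space of paths from this point to zero. The spectrum $\MU_{\RR}$ is connective. By Lemma \ref{lem.borel} and Proposition \ref{prop.cover}, $\Map_{C_2\text{-}E_\infty}(\MU_{\RR},E)$ is the corresponding space of paths in $\Omega^\infty\Sigma\F^{C_2}$.

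Proposition \ref{prop.vanish} applies to $\sigma - 1 = \rho - 2$. Hence the middle term vanishes in the exact sequence
$$
\pi^{C_2}_0\F \xrightarrow{\res} \pi^e_0\F \longrightarrow \pi^{C_2}_{\sigma-1}\F \longrightarrow \pi^{C_2}_{-1}\F \xrightarrow{\res} \pi^e_{-1}\F.
$$
The class of $j_{E^e}$ in $\pi^{C_2}_{-1}\F$ restricts to zero, because $f$ exists. It is therefore zero, and there is a $C_2$-$E_\infty$-map $\MU_{\RR} \to E$. Now
$$
\pi_0\Map_{C_2\text{-}E_\infty}(\MU_{\RR},E) \longrightarrow \pi_0\Map_{E_\infty}(\MU,E^e)
$$
is a map of torsors over the surjection $\res \colon \pi^{C_2}_0\F \to \pi^e_0\F$. So it is surjective, and each fiber is a torsor for the kernel of $\res$.

By \eqref{eq.les}, this kernel is the cokernel of $\tr \colon \pi^e_1\F \to \pi^{C_2}_\sigma\F$. Taking $V = \sigma$ in \eqref{eq.les} gives an exact sequence
$$
\pi^{C_2}_{2\rho-2}\F \longrightarrow \pi^{C_2}_\sigma\F \xrightarrow{\res} \pi^e_1\F \longrightarrow \pi^{C_2}_{2\rho-3}\F,
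$$
whose outer terms vanish by Proposition \ref{prop.vanish}. Restriction is thus an isomorphism in the Mackey functor $\underline{\pi}_\sigma\F$. By \eqref{eq.mackey}, we get $\overline{y} = y$ and $\res\tr(y) = 2y$ for all $y$. The cokernel of the transfer is therefore $\pi^e_1\F/2 = [\Sigma\bu,\gl_1E^e]/2$. This proves Theorem \ref{thm.lift}.

\begin{proof}[Proof of Corollary \ref{cor.ando}]
The criterion is necessary because it holds for every $E_\infty$-orientation. If it holds, Theorems \ref{thm.senger} and \ref{thm.lift} give a $C_2$-$E_\infty$-map with the prescribed underlying complex orientation. By Lemma \ref{lem.closure}(3), a Real orientation of $E$ is determined by its underlying complex orientation.
\end{proof}

\subsection{Proof of Theorem \ref{thm.count}}

Take $p = 2$. Since $\pi^e_0\F$ is torsion-free, we have
$$
\pi^e_1\F/2 \cong \pi^e_1(\F/2) = [\Sigma\bu,G/2].
$$
By Theorem \ref{thm.lift}, we must determine the size of this group. The rest of the argument is nonequivariant.

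Suppose $X_2 = 0$. Then $LG \simeq X_1$ by \eqref{eq.square}. The spectrum $\Sigma C\beta$ is $5$-connective and $D/2$ has no homotopy above degree $4$, so $[\Sigma C\beta,G/2]$ injects into $[\Sigma C\beta,X_1/2]$. The latter group vanishes by Lemma \ref{lem.K1}. Also $\pi_3(G/2) = 0$, since $G$ is even and torsion-free. Hence $[\Sigma\bu,G/2] = 0$, which proves (1).

Now suppose that $X_2 \neq 0$ and that $\pi^e_*E$ is countable. Then $\pi_*(X_1/2) = v_1^{-1}\pi^e_*E/2$ is countable. Put $A = v_2^{-1}\pi^e_*E/2$, so that $A/v_1 \neq 0$ and
$$
\pi_4(X_2/2) = \lim_m\, (A/v_1^m)_4.
$$
The surjection $(A/v_1^{m+1})_4 \to (A/v_1^m)_4$ has kernel $(A/v_1)_{4-2m}$. This kernel contains a power of the unit $v_2$ whenever $m \equiv 2 \bmod 3$. Thus $\pi_4(X_2/2)$ is uncountable. By Proposition \ref{prop.local}, it is a quotient of $\pi_4X_2$ and it injects into its localization $\pi_4(X_{12}/2)$. So the map
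$$
\lambda \colon \pi_4X_2 \longrightarrow \mathrm{coker}\big(\pi_4(X_1/2) \to \pi_4(X_{12}/2)\big)
$$
induced by \eqref{eq.square} has uncountable image.

Given $x \in \pi_4X_2$, use Lemma \ref{lem.K1} to extend its image in $\pi_4X_{12}$ to a map $\tilde{x} \colon \Sigma^2\bu \to X_{12}$. Let $\partial \colon X_{12} \to \Sigma LG$ be the boundary map of \eqref{eq.square}. The map $\Sigma^{-1}(\partial\tilde{x}) \colon \Sigma\bu \to LG$ is null on the bottom cell, because $x$ comes from $X_2$. It therefore factors through $\Sigma C\beta$. Since $[\Sigma C\beta,\Sigma D] = 0$, it lifts to $G^\wedge_2$. Choose a lift, and let $z(x) \in [\Sigma\bu,G/2]$ be its reduction modulo $2$.

If $z(x) = z(y)$, then $\partial(\tilde{x} - \tilde{y})$ is null modulo $2$. So the reduction of $\tilde{x} - \tilde{y}$ lifts to $X_1/2 \vee X_2/2$. The second component of the lift is null, since $\bu$ is $K(2)$-acyclic. Restricting to the bottom cell gives $\lambda(x) = \lambda(y)$. Hence $z$ takes uncountably many values, which proves (2).

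\subsection{An orientation with no Real refinement}

The first identity in \eqref{eq.mackey} shows that the height condition cannot be omitted from Theorem \ref{thm.lift}.

\begin{proposition}\label{prop.counter}
There is a strongly even $C_2$-$E_\infty$-ring spectrum $E$ satisfying Definition \ref{def.height}(1), together with an $E_\infty$-map $\MU \to E^e$ that has no Real refinement.
\end{proposition}
\begin{proof}
Work at the prime $3$. Let $M$ be the quotient of $(\MU_{\RR})_{(3)}$ by the equivariant lifts of all polynomial generators other than $v_1,v_2,v_3$, chosen so that $M^e = \BP\langle 3\rangle$. Let $E$ be the cofree spectrum on the trivial square-zero extension $\MU_{(3)} \vee (\Sigma^{36\rho}M)^e$. Then $2$ is invertible in $E$ and $C_2$ acts on $\pi^e_{2k}E$ by $(-1)^k$, so $E$ is strongly even. It satisfies Definition \ref{def.height}(1).

The evident orientation of $E$ is equivariant. Taking it as a base point identifies $\pi_0\Map_{E_\infty}(\MU,E^e)$ with $\pi^e_0\map(\bu,\gl_1E^e)$, in such a way that orientations with a Real refinement correspond to restricted classes. The square-zero ideal is an equivariant summand of $\gl_1E^e$. So it suffices to find a class in $[\bu,\Sigma^{36\rho}M]$ that is not fixed by conjugation.

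Consider the composite
$$
g \colon \bu \longrightarrow \Sigma^2\BP\langle 1\rangle \longrightarrow \Sigma^{19}\BP\langle 2\rangle \longrightarrow \Sigma^{72}\BP\langle 3\rangle
$$
of the projection to the bottom Adams summand and the boundary maps for multiplication by $v_2$ and $v_3$. Recall that $H^*(\BP\langle m\rangle;\FF_3) = \mathcal{A}/\mathcal{A}(Q_0,\dots,Q_m)$, where $\mathcal{A}$ is the Steenrod algebra, and that the boundary map for $v_m$ takes the generator to $\pm Q_m$ \cite{Wilson}. Thus $g$ takes the bottom cohomology class to $\pm Q_3Q_2\iota \neq 0$, where $\iota$ generates $H^2(\bu;\FF_3)$. Conjugation negates $\iota$, while it acts on the bottom class of $\Sigma^{36\rho}M$ by $(-1)^{36} = 1$. Hence $\overline{g} \neq g$.
\end{proof}

\section{A Real orientation of topological modular forms}\label{sec.tmf}

Let $n \geq 2$, and let $\Mbar_1(n)$ be the compactified moduli stack over $\ZZ[1/n]$ of elliptic curves with a point of exact order $n$. Hill and Lawson \cite{HL} construct the $E_\infty$-ring $\Tmf_1(n)$ as the global sections of a sheaf of elliptic spectra on this stack. The group $(\ZZ/n)^\times$ acts on it by maps of $\Tmf$-algebras, and we let $C_2$ act through $-1$.

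Meier \cite[Theorems 1.1 and 2.20]{Meier} constructs a connective, strongly even $C_2$-spectrum $\tmf_1(n)$, with an equivariant $E_\infty$-map to $\Tmf_1(n)$ that identifies $\pi^e_{2k}\tmf_1(n)$ with $H^0(\Mbar_1(n),\omega^k)$. By the next lemma and Remark \ref{rem.norms}, it is canonically a $C_2$-$E_\infty$-ring.

\begin{lemma}\label{lem.tmf}
The ring $\tmf_1(n)$ has height at most two. Its $K(2)$-localization at the prime $2$ is nonzero exactly when $n$ is odd.
\end{lemma}
\begin{proof}
If $p$ divides $n$, then $p$ is invertible and there is nothing to check. Suppose $p$ does not divide $n$. The stack $\Mbar_1(n)$ is flat over $\ZZ[1/n]$, so $\pi^e_*\tmf_1(n)$ has no $p$-torsion. Its reduction modulo $p$ embeds in the ring of modular forms over $\FF_p$. That ring is a domain, since $\Mbar_1(n)_{\FF_p}$ is integral, and $v_1$ maps to the Hasse invariant, which is nonzero. This verifies Definition \ref{def.height}(1).

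The stack has coherent cohomological dimension one, and $H^1(\Mbar_1(n),\omega^k) = 0$ for $k \geq 2$ \cite{MeierDec}. By the descent spectral sequence, $\tmf_1(n) \to \Tmf_1(n)$ is bijective on $\pi^e_i$ for $i \geq 2$. All the homotopy groups involved are finitely generated over $\ZZ[1/n]$, so this remains true after $p$-completion. The spectrum $\Tmf_1(n)^\wedge_p$ is $L$-local, being a limit of $p$-completed Landweber exact elliptic spectra. It is therefore the $L$-localization of $\tmf_1(n)$, and Definition \ref{def.height}(2) follows.

If $n$ is even, then $2$ is invertible and the $K(2)$-localization vanishes. If $n$ is odd, a supersingular curve over $\overline{\FF}_2$ with a point of order $n$ gives a ring map from $\tmf_1(n)$ to a Lubin--Tate spectrum of height two, so the localization is nonzero.
\end{proof}

\begin{proposition}\label{prop.genus}
The level $n$ genus is realized by a $C_2$-$E_\infty$-map $\MU_{\RR} \to \tmf_1(n)$. There is one homotopy class of such maps if $n$ is even, and there are uncountably many if $n$ is odd.
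\end{proposition}
\begin{proof}
Theorem \ref{thm.senger} provides a unique underlying $E_\infty$-map. The ring $\pi^e_*\tmf_1(n)$ is countable, so Lemma \ref{lem.tmf} lets us apply Theorems \ref{thm.lift} and \ref{thm.count}.
\end{proof}

By Lemma \ref{lem.closure}(3), each of these maps refines the Real orientation constructed by Meier.

\begin{remark}
Hill and Meier show that $\tmf_1(3)_{(2)}$ is a form of $\BP_{\RR}\langle 2\rangle$ \cite{HM}. Proposition \ref{prop.genus} makes this form a commutative $\MU_{\RR}$-algebra. For $n \geq 3$ and $\Gamma = (\ZZ/n)^\times$, the adjunction between norm and restriction \cite{HHR} also gives a $\Gamma$-$E_\infty$-map from $N_{C_2}^\Gamma\MU_{\RR}$ to the cofree $\Gamma$-spectrum $\Tmf_1(n)$. For instance, $\Tmf_1(5)$ is a commutative algebra over $N_{C_2}^{C_4}\MU_{\RR}$.
\end{remark}

It remains to bring in string bordism. The string${}^h$ bordism spectrum is equivalent to $\MString \wedge \MU$ \cite{Dev,DY}. The superscript $h$ in its name does not refer to cofree completion.

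\begin{definition}
Let $C_2$ act on $\MString \wedge \MU$ by conjugation on the second factor. Define $\MString^h_{\RR}$ to be the genuine connective cover of the resulting cofree $C_2$-$E_\infty$-ring.
\end{definition}

The inclusion of the second factor gives a $C_2$-$E_\infty$-map $\MU_{\RR} \to \MString^h_{\RR}$, by Lemma \ref{lem.borel}. The inclusion of the first gives an $E_\infty$-map
$$
\MString \longrightarrow \tau_{\geq 0}\big((\MString \wedge \MU)^{hC_2}\big) \simeq (\MString^h_{\RR})^{C_2}.
$$

\begin{proposition}\label{prop.string}
Each map of Proposition \ref{prop.genus} extends to a $C_2$-$E_\infty$-map $\MString^h_{\RR} \to \tmf_1(n)$ such that the composite
$$
\MString \longrightarrow (\MString^h_{\RR})^{C_2} \longrightarrow \tmf_1(n)^{C_2} \longrightarrow \Tmf_1(n)^{hC_2}
$$
is induced by the string orientation $\MString \to \tmf$ of \cite{AHR}.
\end{proposition}
\begin{proof}
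The $E_\infty$-map $\MString \to \tmf \to \Tmf_1(n)$ is equivariant for the trivial action on its source. Since $\MString$ is the Thom spectrum of a map out of an $8$-connective spectrum, the description of orientations as nullhomotopies shows that $\Map_{E_\infty}(\MString,-)$ inverts every ring map that is bijective on $\pi_i$ for $i \geq 2$. By the proof of Lemma \ref{lem.tmf}, the string orientation therefore lifts equivariantly to $\tmf_1(n)^e$.

The smash product is the coproduct of $E_\infty$-rings with $C_2$-action. So this lift and the chosen Real genus combine to give an equivariant $E_\infty$-map $\MString \wedge \MU \to \tmf_1(n)^e$. Pass to connective covers of the associated cofree spectra. The target becomes $\tmf_1(n)$ by Proposition \ref{prop.cover}, and the restriction to $\MU_{\RR}$ is the chosen map by Lemma \ref{lem.borel}.
\end{proof}

Propositions \ref{prop.genus} and \ref{prop.string} together establish Theorem \ref{thm.tmf}.

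\end{document}
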